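\documentclass[a4paper,leqno,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\conto}{\mathrm{C}_0}
\newcommand{\contc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\cB}{\overline{B}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
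\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\textbf{\Large A short proof of finite nuclear dimension for\\[0.2em]
free actions of Lie groups of polynomial growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}
\noindent
\textbf{Abstract}.
Enstad, Favre and Raum bounded the nuclear dimension of the crossed product by a free action of a connected Lie group of polynomial growth on a finite dimensional locally compact space. We give a short, self-contained proof of their theorem, with $5^{\rmd(G)}$ in place of their constant $11^{\rmd(G)}$. The main step covers any compact set by a bounded number of long tubes. The tubes are built by a greedy procedure which needs nothing from dimension theory except Ostrand's colouring theorem.

\section{Introduction}

Nuclear dimension, defined by Winter and Zacharias \cite{WZ10}, extends covering dimension to C*-algebras. Its finiteness is the regularity hypothesis in the classification of simple nuclear C*-algebras, and so one wants to know which group actions $G \curvearrowright X$ produce crossed products $\conto(X) \rtimes G$ of finite nuclear dimension.

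Suppose that $X$ is finite dimensional. Among discrete groups, free actions of $\mathbb{Z}^m$ were treated by Szab\'o \cite{Sza15}, and those of finitely generated nilpotent groups by Szab\'o, Wu and Zacharias \cite{SWZ19}. Hirshberg and Wu \cite{HW23} later covered all actions of finitely generated virtually nilpotent groups. In the zero-dimensional setting, Austad and B\"onicke \cite{AB26} bound the dynamic asymptotic dimension of a principal ample groupoid by its degree of growth.

Among connected groups, the first case was $G = \RR$, settled by Hirshberg, Szab\'o, Winter and Wu \cite{HSWW17} for free flows and by Hirshberg and Wu \cite{HW21} in general. Enstad, Favre and Raum \cite{EFR23} then proved that
\[
  \dimnuc(\conto(X) \rtimes G) \leq 11^{\rmd(G)} \cdot (\dim X + 1)^2 - 1
\]
for every free action of a connected Lie group $G$ of polynomial growth of degree $\rmd(G)$. The purpose of this note is to give a short proof of their theorem. The constant improves along the way.

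\begin{theorem}\label{thm:main}
  If a connected Lie group $G$ of polynomial growth acts freely on a locally compact Hausdorff space $X$, then
  \[
    \dimnuc(\conto(X) \rtimes G) \leq 5^{\rmd(G)} \cdot (\dim X + 1)^2 - 1 .
  \]
\end{theorem}

No countability assumption is made on $X$. The proof also bounds the tube dimension of the action, see Remark~\ref{rem:tube}. It therefore supplies the estimates behind the classifiability of C*-algebras of aperiodic point sets in \cite[Section~7]{EFR23}, and behind the examples of finite Rokhlin dimension in \cite{CFW26}.

We keep the overall plan of \cite{HSWW17,HW21,EFR23}: find slices, assemble them into long tubes, choose an almost invariant partition of unity, and recognise compact operators inside each tube. The individual steps change as follows.
\begin{itemize}
\item Slices are level sets of a function that is smooth along orbits (Proposition~\ref{prop:slices}). This is the classical way to find local cross sections, which for flows goes back to Whitney \cite{Whi33}; compare \cite{Pal61,BLR08}. It works for all the groups in question at once, so linear representations and the structure theory of groups of polynomial growth are not needed.

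\item The long covers of \cite{KR17,Bar17,EFR23} are found by a greedy selection followed by an induction on the dimension of the boundaries that it leaves behind. We instead run $\dim X + 1$ greedy selections side by side. Each time a small slice is added, Ostrand's theorem distributes it among them (Theorem~\ref{thm:covering}). Boundaries never have to be examined. This is the main simplification. Adding one small set at a time is familiar from the marker lemmas of Gutman \cite{Gut15} and Szab\'o \cite{Sza15}, where it is combined with general position arguments.

\item The resulting cover consists of a bounded \emph{number} of tubes, which is more than bounded multiplicity. The partition of unity is then given by a formula, without simplicial complexes (Proposition~\ref{prop:partition}). The completely positive approximations are compressions of regular representations, so conditional expectations onto subgroupoids are not needed either.
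\end{itemize}
Apart from Ostrand's theorem, we use only textbook facts on topology, Lie groups and crossed products. No result of \cite{EFR23} is used.

\section{Preliminaries}

This section fixes notation. Throughout, $G \curvearrowright X$ is a free continuous action of a Lie group on a non-empty locally compact Hausdorff space.

\subsection{Dimension theory}

We fix an integer $n$ such that every compact subset of $X$ has covering dimension at most $n$. This is all we use of the hypothesis $\dim X \leq n$, and for second countable $X$ it is equivalent to it. If $\dim X = \infty$ there is nothing to prove.

Ostrand's theorem \cite[Theorem~3.2.4]{Eng78} states that every finite open cover of a normal space of covering dimension at most $n$ has a finite open refinement which is a union of $n+1$ families of pairwise disjoint sets. We need a version in which each family refines a cover of its own. This is the usual reason why finite dimensional spaces have property~C in the sense of \cite{AG78}.

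\begin{lemma}\label{lem:ostrand}
  Let $\Sigma \subseteq X$ be a locally compact subspace, $T \subseteq \Sigma$ compact and $J$ finite. For each $l \in \{0, \dotsc, n\}$ let $(U_{l,j})_{j \in J}$ be a cover of $T$ by open subsets of $\Sigma$. Then there are open subsets $W_{l,j}$ of $\Sigma$ with $T \subseteq \bigcup_{l,j} W_{l,j}$ whose closures $\overline{W_{l,j}}$ are compact, contained in $U_{l,j}$, and pairwise disjoint for each fixed $l$.
\end{lemma}
\begin{proof}
  Apply Ostrand's theorem to the cover of $T$ by the sets $T \cap U_{0,j_0} \cap \dotsb \cap U_{n,j_n}$, and shrink the refinement to a cover by compact sets. Assign to each member of the $l$-th family one index $j$ such that $U_{l,j}$ contains it, and let $T_{l,j}$ be the union of the members assigned to $j$. The compact sets $T_{l,j} \subseteq U_{l,j}$ cover $T$ and are pairwise disjoint for fixed $l$. Take for $W_{l,j}$ a sufficiently small neighbourhood of $T_{l,j}$ in $\Sigma$.
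\end{proof}

\subsection{Nuclear dimension}

Let $A$ be a C*-algebra, $\cF \subseteq A$ finite and $\veps > 0$. An \emph{$(\cF,\veps)$-approximation with $q$ colours} consists of a finite dimensional C*-algebra $E = E_1 \oplus \dotsb \oplus E_q$, a completely positive contraction $\Psi \colon A \to E$ and a linear map $\Phi \colon E \to A$ such that $\|\Phi\Psi(a) - a\| \leq \veps$ for $a \in \cF$ and each $\Phi|_{E_i}$ is a completely positive contraction of order zero. The last condition means that orthogonal positive elements have orthogonal images.

By definition \cite{WZ10}, $\dimnuc A \leq q - 1$ if such approximations exist for all $\cF$ and $\veps$. Since $\|\Phi\Psi\| \leq q$, it is enough to consider sets $\cF$ in a dense subspace.

\subsection{Polynomial growth}\label{sec:growth}

Let $m$ be a left Haar measure on $G$. We assume that $G$ carries a continuous proper function $|\cdot| \colon G \to [0,\infty)$, vanishing exactly at $e$, with $|g^{-1}| = |g|$ and $|gh| \leq |g| + |h|$. We write $B_r = \{g \mid |g| < r\}$ and $\cB_r = \{g \mid |g| \leq r\}$, and assume that for some $C > 0$ and some integer $d \geq 0$
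\begin{equation}\label{eq:growth}
  m(\cB_r) \leq C r^d \qquad \text{for all } r \geq 1 .
\end{equation}
If $G$ is connected of polynomial growth, let $|g|$ be the distance from $e$ to $g$ in a left invariant Riemannian metric. Then $\cB_k = (\cB_1)^k$ for positive integers $k$. The degree $\rmd(G)$ is the integer for which $m(\Omega^k)/k^{\rmd(G)}$ has a finite positive limit, where $\Omega$ is any compact symmetric generating neighbourhood of $e$ \cite{Bre14}. So \eqref{eq:growth} holds with $d = \rmd(G)$. Connectedness plays no further role.

By \eqref{eq:growth}, the group $G$ is unimodular, because $m(\cB_1 g^k) \leq m(\cB_{1 + k|g|})$ cannot grow exponentially in $k$. It is amenable, because suitable balls form a F{\o}lner sequence.

As the action is free, we can define an extended metric on $X$ by $\dist(x,gx) = |g|$, with $\dist(x,y) = \infty$ for points in different orbits. Topological terms always refer to the original topology of $X$. For $Z \subseteq X$, the set $B_r Z$ consists of the points at distance less than $r$ from some point of $Z$. If $Z$ is compact, then so is $\cB_r Z$. We call $Z$ \emph{$r$-separated} if $\dist(x,y) > r$ for all distinct $x,y \in Z$.

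The following is the standard volume packing argument.

\begin{proposition}\label{prop:packing}
  For every $b > 0$ there is $r > 0$ such that, for all $x \in X$, every $r$-separated subset of $\cB_{2r+b}\, x$ has at most $5^d$ elements.
\end{proposition}
\begin{proof}
  There is $u \geq 1$ with $m(\cB_{5u+b}) < (5^d + 1)\, m(\cB_u)$. Otherwise, the sequence given by $u_0 = 1$ and $u_{j+1} = 5u_j + b$, which satisfies $u_j \leq (1+b)5^j$, would yield
  \[
    (5^d+1)^j\, m(\cB_1) \leq m(\cB_{u_j}) \leq C (1+b)^d\, 5^{dj}
  \]
  for all $j$. Put $r = 2u$. If the points $g_i x$ are distinct and $r$-separated and $|g_i| \leq 2r + b$, then the sets $\cB_u g_i$ are disjoint subsets of $\cB_{5u+b}$ of measure $m(\cB_u)$. So there are at most $5^d$ of them.
\end{proof}

\subsection{Crossed products}

Put $A = \conto(X) \rtimes G$. Since $G$ is amenable, this is also the reduced crossed product \cite[Chapter~7]{Wil07}. Thus the regular representations $\pi_x$ of $A$ on $\Ltwo(G)$, for $x \in X$, satisfy $\|a\| = \sup_x \|\pi_x(a)\|$. We identify $\contc(G \times X)$ with a dense $*$-subalgebra of $A$ in the groupoid convention, where $(g,x)$ is the arrow from $x$ to $gx$. Then
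\[
  (\pi_x(a)\xi)(g) = \int_G a(gh^{-1}, hx)\, \xi(h) \, \rmd h
  \qquad \text{for } a \in \contc(G \times X) .
\]
The Schur test gives
\begin{equation}\label{eq:schur}
  \|a\| \leq m(\cB_L) \|a\|_\infty \qquad \text{if } \supp a \subseteq \cB_L \times X .
\end{equation}
A function $\vphi \in \conto(X)$ is a multiplier of $A$, and $(\vphi a \vphi)(g,x) = \vphi(gx)\, a(g,x)\, \vphi(x)$.

\section{Slices}

The slices of \cite{EFR23} are compact. We use an open variant, which has no boundary to keep track of.

\begin{definition}
  A subspace $S \subseteq X$ is \emph{transverse} if the action map $G \times S \to X$ is open. For $R > 0$, an \emph{$R$-slice} is a transverse, $R$-separated subset of $X$.
\end{definition}

\subsection{Properties of slices}

\begin{lemma}\label{lem:slices}
  \leavevmode
  \begin{enumerate}
  \item Unions and relatively open subsets of transverse sets are transverse.
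  \item If $S$ is an $R$-slice, then $B_{R/2} \times S \to X$ is a homeomorphism onto an open set. In particular, $S$ is locally compact.
  \item If $S_1, \dotsc, S_M$ are slices and $Z \subseteq \bigcup_i B_t S_i$ is compact, then there are relatively open sets $O_i \subseteq S_i$ with compact closure in $S_i$ such that $Z \subseteq \bigcup_i B_t O_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A set $S$ is transverse if and only if $V(S \cap O)$ is open for all open $V \subseteq G$ and $O \subseteq X$. This gives (1). The map in (2) is continuous and open, and it is injective by separation and freeness. For (3), the open sets $B_t O$, with $O$ open and relatively compact in some $S_i$, cover $Z$. Pass to a finite subcover.
\end{proof}

We refer to the open set $B_{R/2} S$ in (2) as a \emph{tube}.

\subsection{Existence of slices}

This is the only place where the smooth structure of $G$ is used.

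\begin{proposition}\label{prop:slices}
  For every $R > 0$, every $x \in X$ lies on an $R$-slice.
\end{proposition}
\begin{proof}
  Let $\kappa \colon G \to \RR^{\dim G}$ be a smooth map with invertible derivative at $e$. The map $g \mapsto gx$ is an embedding of the compact set $\cB_2$. By Tietze's theorem there is $f \in \contc(X, \RR^{\dim G})$ with $f(gx) = \kappa(g)$ for $|g| \leq 2$. Take a smooth function $\eta \geq 0$ of integral one supported in $B_1$, and put $F(y) = \int_G \eta(h) f(hy) \, \rmd h$. Then
  \[
    F(gy) = \int_G \eta(hg^{-1}) f(hy) \, \rmd h
  \]
  is differentiable in $g$, and both it and its derivative are jointly continuous in $(g,y)$. For $|g| < 1$ we have $F(gx) = \int_G \eta(h)\kappa(hg) \, \rmd h$. So if $\eta$ is supported close enough to $e$, the derivative at $(e,x)$ is close to that of $\kappa$ at $e$, and hence invertible.

  By the inverse function theorem with a parameter, there are open sets $V \ni e$ and $O \ni x$ such that
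  \[
    \Theta \colon V \times O \to \RR^{\dim G} \times X, \qquad \Theta(g,y) = (F(gy), y)
  \]
  is injective and open. Indeed, in a suitable chart the map $g \mapsto F(gy) - g$ is $\frac12$-Lipschitz on a ball $V$, for all $y$ in a neighbourhood $O$ of $x$. So $g \mapsto F(gy)$ is injective on $V$. By the contraction principle, the image of any $\delta$-ball in $V$ contains the $\delta/2$-ball around the image of its centre. Since $F$ is continuous, $\Theta$ is open.

  The compact set $(\cB_R \setminus V)x$ does not contain $x$. After shrinking $O$ we may therefore assume that $gO \cap O = \emptyset$ for all $g \in \cB_R \setminus V$. Put
  \[
    S = \{y \in O \mid F(y) = F(x)\} .
  \]
  If $s, gs \in S$ and $|g| \leq R$, then $g \in V$ and $\Theta(g,s) = \Theta(e,s)$, so $g = e$. Thus $S$ is $R$-separated.

  By equivariance, it remains to check that $G \times S \to X$ is open at the points $(e,s)$. Let $V' \subseteq G$ and $O' \subseteq O$ be open neighbourhoods of $e$ and $s$. The image under $\Theta$ of the open set $\{(g,y) \in V \times O \mid g^{-1} \in V',\ gy \in O'\}$ is a neighbourhood of $\Theta(e,s) = (F(x),s)$. So for every $y$ close to $s$ there is $g$ with $g^{-1} \in V'$, $gy \in O'$ and $F(gy) = F(x)$. This says that $y \in V'(S \cap O')$.
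\end{proof}

\section{Long covers and tube dimension}

In this section we cover a compact set by a fixed number of tubes, with an arbitrarily large margin $\lambda$ to spare in the direction of the group.

\begin{theorem}\label{thm:covering}
  Put $M = 5^d(n+1)$. For every compact set $Y \subseteq X$ and every $\lambda > 0$ there are $t > 0$ and $2(t + \lambda)$-slices $S_1, \dotsc, S_M$ such that $Y \subseteq \bigcup_i B_t S_i$.
\end{theorem}
\begin{proof}
  Let $N = 5^d$. Take $r$ from Proposition~\ref{prop:packing} for $b = 2\lambda + 4$, and put $t = r + 2$ and $R = 2r + b = 2(t + \lambda)$. For $c, c' \in \{1, \dotsc, N\}$ set
  \[
    r_{c,c'} = \begin{cases} R & \text{if } c = c', \\ r & \text{if } c \neq c'. \end{cases}
  \]
  A \emph{layer} is a tuple $(S_c)_{c=1}^N$ of transverse sets such that
  \begin{equation}\label{eq:layer}
    \dist(s,s') > r_{c,c'} \qquad \text{whenever } s \in S_c,\ s' \in S_{c'} \text{ and } (s,c) \neq (s',c') .
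  \end{equation}
  In particular, each $S_c$ is an $R$-slice. Call a compact set $Z \subseteq X$ \emph{good} if there are $n+1$ layers $(S_{l,c})_{c=1}^N$, for $0 \leq l \leq n$, with $Z \subseteq \bigcup_{l,c} B_{r+1} S_{l,c}$. The empty set is good.

  \begin{claim}
    If $Z$ is good and $T$ is a compact subset of an $(R + r + 1)$-slice $\Sigma$, then $Z \cup T$ is good.
  \end{claim}

  The claim implies the theorem. By Proposition~\ref{prop:slices} and Lemma~\ref{lem:slices}, there are finitely many such sets $T_1, \dotsc, T_k$ with $Y \subseteq \bigcup_j B_1 T_j$. Their union is good, so $Y \subseteq \bigcup_{l,c} B_{r+2} S_{l,c}$ for $N(n+1)$ many $R$-slices $S_{l,c}$.

  To prove the claim, take layers $(S_{l,c})_c$ which show that $Z$ is good. By Lemma~\ref{lem:slices} there are compact sets $C_{l,c} \subseteq S_{l,c}$ with $Z \subseteq \bigcup_{l,c} B_{r+1} C_{l,c}$. For each $l$ consider the open sets
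  \[
    U_{l,0} = \bigcup_{c=1}^N B_{r+1} S_{l,c}
    \qquad \text{and} \qquad
    U_{l,c} = X \setminus \bigcup_{c'=1}^N \cB_{r_{c,c'}} C_{l,c'} \quad (1 \leq c \leq N) .
  \]
  The first is the region that layer $l$ already covers. A point of $U_{l,c}$ can be added to $S_{l,c}$ without conflicting with the sets $C_{l,c'}$ that are needed for $Z$.

  For each $l$, the sets $U_{l,0}, \dotsc, U_{l,N}$ cover $X$. Suppose that $x$ lies in none of them. As $x \notin U_{l,0}$, it has distance greater than $r$ from every point of the layer. Hence $x \notin U_{l,c}$ forces $\dist(x,s_c) \leq R$ for some $s_c \in C_{l,c}$. Then $x, s_1, \dotsc, s_N$ are $N+1$ distinct, $r$-separated points of $\cB_R x$, contrary to the choice of $r$.

  Lemma~\ref{lem:ostrand} now gives relatively open sets $W_{l,c} \subseteq \Sigma$, for $0 \leq l \leq n$ and $0 \leq c \leq N$, which cover $T$. Their closures $\overline{W_{l,c}} \subseteq \Sigma \cap U_{l,c}$ are compact, and pairwise disjoint for fixed $l$. For $c \geq 1$ we add $W_{l,c}$ to $S_{l,c}$ and delete the old points that are in the way:
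  \[
    S'_{l,c} = W_{l,c} \cup \Bigl( S_{l,c} \setminus \bigcup_{c'=1}^N \cB_{r_{c,c'}} \overline{W_{l,c'}} \Bigr) .
  \]
  Three things have to be checked.

  \emph{Each $(S'_{l,c})_c$ is a layer.} The sets are transverse by Lemma~\ref{lem:slices}. Condition \eqref{eq:layer} holds for two old points by assumption, and for an old and a new point by construction. It holds for two new points because $\Sigma$ is $R$-separated and the sets $W_{l,1}, \dotsc, W_{l,N}$ are disjoint.

  \emph{The set $Z$ is still covered.} Since $\overline{W_{l,c'}} \subseteq U_{l,c'}$ and $r_{c,c'} = r_{c',c}$, no point of $C_{l,c}$ has been deleted.

  \emph{The set $T$ is covered.} Let $x \in T$. If $x \in W_{l,c}$ with $c \geq 1$, then $x \in S'_{l,c}$. Otherwise $x \in W_{l,0} \subseteq U_{l,0}$ for some $l$, so $\dist(x,s) < r+1$ for some $c$ and some $s \in S_{l,c}$. If $s$ had been deleted, there would be $c' \geq 1$ and $y \in \overline{W_{l,c'}}$ with $\dist(s,y) \leq R$. Then $x$ and $y$ would be points of $\Sigma$ at distance less than $R + r + 1$, hence equal. But $W_{l,0}$ is disjoint from $\overline{W_{l,c'}}$. So $s \in S'_{l,c}$ and $x \in B_{r+1} S'_{l,c}$.
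\end{proof}

\begin{remark}\label{rem:tube}
  Theorem~\ref{thm:covering} shows that the tube dimension of \cite[Definition~4.1]{EFR23} is at most $5^d(n+1) - 1$. Given compact sets $K \subseteq G$ and $Y \subseteq X$, choose $\lambda > 1$ with $K \subseteq \cB_{\lambda - 1}$, and take $O_i \subseteq S_i$ as in Lemma~\ref{lem:slices}(3). Every set $Kx$ with $x \in Y$ lies in one of the $M$ open sets $B_{t + \lambda - 1} O_i$. Each of these is contained in the compact tube $\cB_{t + \lambda - 1} \overline{O_i}$.
\end{remark}

\section{Partitions of unity}

The margin in Theorem~\ref{thm:covering} leaves room for functions that vary slowly along orbits. We obtain them as Lipschitz envelopes for the metric $\dist$.

\begin{proposition}\label{prop:partition}
  Let $U_1, \dotsc, U_M$ be open sets covering a compact set $Y \subseteq X$, and let $w > 0$. There are $\vphi_1, \dotsc, \vphi_M \in \contc(X,[0,1])$ with $\supp \vphi_i \subseteq \cB_w U_i$ such that
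  \[
    \Bigl| 1 - \sum_{i=1}^M \vphi_i(x)\vphi_i(y) \Bigr| \leq \frac{M}{w} \dist(x,y)
    \qquad \text{for all } x, y \in Y .
  \]
\end{proposition}
\begin{proof}
  Choose $f_i \in \contc(X,[0,1])$ supported in $U_i$ with $\max_i f_i = 1$ on $Y$, and put
  \[
    u_i(x) = \sup_{g \in G} \bigl( f_i(gx) - |g|/w \bigr) .
  \]
  Then $f_i \leq u_i \leq 1$, and $u_i$ is $1/w$-Lipschitz for $\dist$. Only $g$ in the compact set $\cB_w$ matter in the supremum, so $u_i$ is continuous and supported in $\cB_w \supp f_i$.

  Let $v_0 = 0$ and $v_i = \max(u_1, \dotsc, u_i)$, and define $\vphi_i = (v_i - v_{i-1})^{1/2}$. Then $\vphi_i^2 \leq u_i$, the function $\vphi_i^2$ is $2/w$-Lipschitz, and $\sum_i \vphi_i^2 = v_M$ equals $1$ on $Y$. For $x, y \in Y$ we get
  \[
    1 - \sum_i \vphi_i(x)\vphi_i(y)
    = \frac12 \sum_i \bigl(\vphi_i(x) - \vphi_i(y)\bigr)^2
    \leq \frac12 \sum_i \bigl|\vphi_i(x)^2 - \vphi_i(y)^2\bigr|
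    \leq \frac{M}{w} \dist(x,y) . \qedhere
  \]
\end{proof}

\section{Nuclear dimension estimates}

We first approximate elements of $A$ that are supported in one tube, and then cut a general element into $M$ such pieces.

\subsection{Restriction to a tube}

Fix $0 < L < \rho$ and a $2\rho$-slice $S$. Put $H = \Ltwo(B_\rho)$ and let $P$ be the projection of $\Ltwo(G)$ onto $H$. Let $D \subseteq \contc(G \times X)$ be the space of functions supported in $\cB_L \times B_{\rho - L} S$. The next lemma is the embedding of a pair groupoid used in \cite{HW21,EFR23}, written in terms of integral kernels.

\begin{lemma}\label{lem:tube}
  There is a $*$-homomorphism $\iota \colon \conto(S, \cK(H)) \to A$ with the following property. For $b \in D$, the function $k_b \colon s \mapsto P\pi_s(b)P$ belongs to $\contc(S,\cK(H))$ and $\iota(k_b) = b$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:slices}(2), the map
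  \[
    \tau \colon S \times B_\rho \times B_\rho \to G \times X, \qquad \tau(s,g,h) = (gh^{-1}, hs)
  \]
  is a homeomorphism onto an open set. For $k \in \contc(S \times B_\rho \times B_\rho)$, let $\iota(k) \in \contc(G \times X)$ be $k \circ \tau^{-1}$ extended by zero. Write $k(s)$ for the operator on $H$ with kernel $k(s,\cdot,\cdot)$. In this way the functions $k$ form a dense $*$-subalgebra of $\conto(S,\cK(H))$.

  Fix $x \in X$ and let $\Gamma = \{\gamma \in G \mid \gamma x \in S\}$. The sets $B_\rho \gamma$, for $\gamma \in \Gamma$, are pairwise disjoint. The kernel of $\pi_x(\iota(k))$ takes the value $k(\gamma x, g, h)$ at $(g\gamma, h\gamma)$, for $g,h \in B_\rho$ and $\gamma \in \Gamma$, and it vanishes at all other points. Identifying $\Ltwo(B_\rho\gamma)$ with $H$ by right translation, we obtain
  \[
    \pi_x(\iota(k)) = 0 \oplus \bigoplus_{\gamma \in \Gamma} k(\gamma x) .
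  \]
  So every $\pi_x \circ \iota$ is a contractive $*$-homomorphism. Hence so is $\iota$, and it extends to $\conto(S,\cK(H))$.

  If $|g| \leq L$, $|h| < \rho - L$ and $s \in S$, then $(g,hs) = \tau(s,gh,h)$. The support of $b \in D$ is therefore a compact subset of the image of $\tau$, and $b = \iota(b \circ \tau)$. Finally, $(b \circ \tau)(s,g,h) = b(gh^{-1},hs)$ is the kernel of $P\pi_s(b)P$.
\end{proof}

\begin{lemma}\label{lem:one-tube}
  For every finite set $\cF \subseteq D$ and every $\veps > 0$, the algebra $A$ has an $(\cF,\veps)$-approximation with $n+1$ colours.
\end{lemma}
\begin{proof}
  The functions $k_b$, for $b \in \cF$, are supported in a common compact set $T \subseteq S$ and have compact range. So there is a finite rank projection $p \leq P$ with $\|p k_b(s) p - k_b(s)\| \leq \veps/2$ for all $s \in S$ and $b \in \cF$. Choose finitely many points $s_j \in T$, $j \in J$, such that the open sets
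  \[
    U_j = \{ s \in S \mid \|k_b(s) - k_b(s_j)\| < \veps/2 \text{ for all } b \in \cF \}
  \]
  cover $T$. Apply Lemma~\ref{lem:ostrand} with $U_{l,j} = U_j$. Take $\theta_{l,j} \in \contc(S,[0,1])$ supported in $W_{l,j}$, with sum at most $1$ on $S$ and equal to $1$ on $T$.

  Let $E = E_0 \oplus \dotsb \oplus E_n$ with $E_l = \bigoplus_{j \in J} p\cK(H)p$, and define
  \[
    \Psi(a) = \bigl(p\pi_{s_j}(a)p\bigr)_{l,j}, \qquad
    \Phi\bigl((z_{l,j})_{l,j}\bigr) = \iota\Bigl(\sum_{l,j} \theta_{l,j}\, z_{l,j}\Bigr) .
  \]
  The map $\Psi$ is a completely positive contraction. For fixed $l$ the functions $\theta_{l,j}$ have disjoint supports, so $\Phi|_{E_l}$ is a completely positive contraction of order zero. For $b \in \cF$, the difference $\Phi\Psi(b) - b$ is the image under $\iota$ of the function
  \[
    s \mapsto \sum_{l,j} \theta_{l,j}(s) \bigl( p k_b(s_j) p - k_b(s) \bigr) ,
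  \]
  whose norm is at most $\veps$.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{thm:estimate}
  Let $G$ be a Lie group with a length function as in Section~\ref{sec:growth}, satisfying \eqref{eq:growth}. If $G$ acts freely on a locally compact Hausdorff space $X$ whose compact subsets have covering dimension at most $n$, then
  \[
    \dimnuc(\conto(X) \rtimes G) \leq 5^d (n+1)^2 - 1 .
  \]
\end{theorem}
\begin{proof}
  Let $\cF \subseteq \contc(G \times X)$ be finite, let $\veps > 0$ and put $M = 5^d(n+1)$. Choose $L > 0$ and a compact set $Y \subseteq X$ such that $a(g,x) \neq 0$ with $a \in \cF$ implies $|g| \leq L$ and $x, gx \in Y$. Choose $w > 0$ so large that
  \[
    m(\cB_L)\, \|a\|_\infty\, \frac{ML}{w} \leq \frac{\veps}{2} \qquad \text{for all } a \in \cF .
  \]
  Apply Theorem~\ref{thm:covering} with $\lambda = w + L$ and put $\rho = t + \lambda$. We obtain $2\rho$-slices $S_1, \dotsc, S_M$ such that the open sets $B_t S_i$ cover $Y$. Let $\vphi_1, \dotsc, \vphi_M$ be the functions that Proposition~\ref{prop:partition} provides for this cover and for $w$. We have
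  \[
    \Bigl(a - \sum_i \vphi_i a \vphi_i\Bigr)(g,x) = a(g,x) \Bigl(1 - \sum_i \vphi_i(gx)\vphi_i(x)\Bigr) ,
  \]
  so \eqref{eq:schur} gives $\|a - \sum_i \vphi_i a \vphi_i\| \leq \veps/2$ for $a \in \cF$.

  Since $\supp \vphi_i \subseteq B_{t+w} S_i = B_{\rho - L} S_i$, the elements of $\vphi_i \cF \vphi_i$ are supported in $\cB_L \times B_{\rho - L} S_i$. By Lemma~\ref{lem:one-tube}, there is a $(\vphi_i \cF \vphi_i, \veps/(2M))$-approximation $(E^{(i)}, \Psi_i, \Phi_i)$ with $n+1$ colours. Put $E = \bigoplus_i E^{(i)}$ and
  \[
    \Psi(a) = \bigl(\Psi_i(\vphi_i a \vphi_i)\bigr)_i, \qquad
    \Phi\bigl((z_i)_i\bigr) = \sum_i \Phi_i(z_i) .
  \]
  This is an $(\cF,\veps)$-approximation with $M(n+1) = 5^d(n+1)^2$ colours.
\end{proof}

Theorem~\ref{thm:main} follows by taking the Riemannian length function of Section~\ref{sec:growth}, with $d = \rmd(G)$ and $n = \dim X$. Taking a word length instead shows that the same bound holds for free actions of finitely generated groups of polynomial growth.

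{\small
\begin{thebibliography}{HSWW17}

\bibitem[AG78]{AG78}
D.~F. Addis and J.~H. Gresham.
A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem.
\emph{Fund. Math.} 101 (1978).

\bibitem[AB26]{AB26}
A.~Austad and C.~B\"onicke.
Polynomial growth and dynamic asymptotic dimension.
arXiv:2611.21133.

\bibitem[Bar17]{Bar17}
A.~Bartels.
Coarse flow spaces for relatively hyperbolic groups.
\emph{Compos. Math.} 153 (2017).

\bibitem[BLR08]{BLR08}
A.~Bartels, W.~L\"uck and H.~Reich.
Equivariant covers for hyperbolic groups.
\emph{Geom. Topol.} 12 (2008).

\bibitem[Bre14]{Bre14}
E.~Breuillard.
Geometry of locally compact groups of polynomial growth and shape of large balls.
\emph{Groups Geom. Dyn.} 8 (2014).

\bibitem[CFW26]{CFW26}
X.~Cao, X.~Fang and J.~Wu.
Rokhlin dimension for actions of residually compact groups.
arXiv:2601.15694.

\bibitem[Eng78]{Eng78}
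R.~Engelking.
\emph{Dimension theory}.
North-Holland, 1978.

\bibitem[EFR23]{EFR23}
U.~Enstad, G.~Favre and S.~Raum.
Free actions of polynomial growth Lie groups and classifiable C*-algebras.
arXiv:2307.15013.

\bibitem[Gut15]{Gut15}
Y.~Gutman.
Mean dimension and Jaworski-type theorems.
\emph{Proc. Lond. Math. Soc.} 111 (2015).

\bibitem[HSWW17]{HSWW17}
I.~Hirshberg, G.~Szab\'o, W.~Winter and J.~Wu.
Rokhlin dimension for flows.
\emph{Comm. Math. Phys.} 353 (2017).

\bibitem[HW21]{HW21}
I.~Hirshberg and J.~Wu.
The nuclear dimension of C*-algebras associated to topological flows and orientable line foliations.
\emph{Adv. Math.} 386 (2021).

\bibitem[HW23]{HW23}
I.~Hirshberg and J.~Wu.
Long thin covers and nuclear dimension.
arXiv:2308.12504.

\bibitem[KR17]{KR17}
D.~Kasprowski and H.~R\"uping.
Long and thin covers for flow spaces.
\emph{Groups Geom. Dyn.} 11 (2017).

\bibitem[Pal61]{Pal61}
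R.~S. Palais.
On the existence of slices for actions of non-compact Lie groups.
\emph{Ann. of Math.} 73 (1961).

\bibitem[Sza15]{Sza15}
G.~Szab\'o.
The Rokhlin dimension of topological $\mathbb{Z}^m$-actions.
\emph{Proc. Lond. Math. Soc.} 110 (2015).

\bibitem[SWZ19]{SWZ19}
G.~Szab\'o, J.~Wu and J.~Zacharias.
Rokhlin dimension for actions of residually finite groups.
\emph{Ergodic Theory Dynam. Systems} 39 (2019).

\bibitem[Whi33]{Whi33}
H.~Whitney.
Regular families of curves.
\emph{Ann. of Math.} 34 (1933).

\bibitem[Wil07]{Wil07}
D.~P. Williams.
\emph{Crossed products of C*-algebras}.
Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

\bibitem[WZ10]{WZ10}
W.~Winter and J.~Zacharias.
The nuclear dimension of C*-algebras.
\emph{Adv. Math.} 224 (2010).

\end{thebibliography}
}

\end{document}
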